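\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[british]{babel}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newenvironment{tfae}
{\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}
{\end{enumerate}}

\newcommand{\defn}{\textbf}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\N}{\ensuremath{\mathbb{N}}}
\newcommand{\Mon}{\ensuremath{\mathsf{Mon}}}
\newcommand{\Pt}{\ensuremath{\mathsf{Pt}}}

\begin{document}

\title[A short proof of two characterisations of groups]{A short proof of two characterisations\\ of groups amongst monoids}
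\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The purpose of this note is to give a short, self-contained proof of a theorem of Montoli, Rodelo and Van~der Linden, according to which three properties of a monoid $M$ coincide:
\begin{tfae}
\item being a group;
\item being a \emph{Mal'tsev object} in the category of monoids;
\item being a \emph{protomodular object} in the category of monoids.
\end{tfae}
The difficult implication is from (ii) to (i). We reduce it to a single equation in the kernel pair of an evaluation morphism $M[x]\to M$, and read off the inverse of an element by comparing coefficients. The same equation also yields Garc\'ia-Mart\'inez's characterisation of groups through strong points.
\end{abstract}

\maketitle

\section{Introduction}
Two basic conditions of categorical algebra, \emph{protomodularity}~\cite{Bourn1991} and the \emph{Mal'tsev property}, can be expressed in terms of split epimorphisms~\cite{Bourn1996}. Both hold for groups and fail for monoids. Imposing them only on the split epimorphisms with a fixed codomain, Montoli, Rodelo and Van~der Linden arrived at the notions of \emph{protomodular object} and \emph{Mal'tsev object}. Their main result~\cite[Theorem~7.7]{MRVdL}, which answers a question of Bourn, is that in the category $\Mon$ of monoids either notion singles out the groups.

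It is easy to see that a group is a protomodular object, and that a protomodular object is a Mal'tsev object. The difficulty lies in closing the circle: one has to show that
\begin{center}
every element $m$ of a Mal'tsev monoid $M$ is invertible.
\end{center}

\subsection*{Earlier proofs}
The original argument~\cite[Theorem~6.14]{MRVdL} uses the pullback of two morphisms: the one $M+\N\to M$ determined by $m$, and the codiagonal $M+M\to M$. It then analyses how words in $M+M$ can cancel, in four basic cases to which the general one is reduced.

Garc\'ia-Mart\'inez~\cite{GM} found a quick proof that $M$ is a group whenever all points over it are strong. He uses the single point $M+\N\to M$, and the fact that the generator of $\N$ occurs in just one factor of any factorisation of itself. This settles the protomodular case. It does not treat the Mal'tsev case, which is no formal consequence of it, since Mal'tsev categories need not be protomodular.

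The shortest treatment of the Mal'tsev case known to us results from combining Propositions~1.4 and~1.5 of Clementino and Rodelo~\cite{CR}. They consider the diagonal of the kernel pair of $M+M\to M$. Using the description of Mal'tsev objects by regular pushouts~\cite{MRVdL} and a criterion of Weighill~\cite{Weighill}, they show that $M$ is a Mal'tsev object in Weighill's sense. An inverse is then built from a word of arbitrary length in $M+M+M$, whose images in $M+M$ must cancel (see Remark~\ref{cancellation}).

\subsection*{The idea: one point, used twice}
We pull back $M+\N\to M$ \emph{along itself}. Writing $x$ for the generator of $\N$, the Mal'tsev condition then gives an equation
\[
(x,x)=(a,a)(x,m)(b,b)(m,x)(c,c)
\]
with $a$, $b$, $c\in M$, and this equation says that $b$ is inverse to $m$. The monoid $M+M$ never appears, so there is no cancellation to analyse. There is also no induction, and no intermediate class of objects.

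The point we use comes from~\cite{MRVdL}, counting the occurrences of $x$ from~\cite{MRVdL,GM}, and testing a diagonal element of a kernel pair from~\cite{CR}. Our contribution is the observation that, put together in this way, they make the word problem disappear. No result of these articles is assumed in the proof.

\subsection*{Structure of the text}
Section~\ref{points} spells out the definitions in the case of monoids. Section~\ref{Maltsev} contains the new argument (Lemma~\ref{key}). In Section~\ref{proto} we add the two easy implications to obtain the full result (Theorem~\ref{main}), and we recover the theorem of~\cite{GM} from the same lemma.

\section{Points of monoids}\label{points}
We first translate the definitions of~\cite{MRVdL} into statements about generators. Monoids are written multiplicatively, with unit $1$.

\subsection{Jointly strongly epimorphic pairs}
In a finitely complete category, two arrows with codomain $X$ are \defn{jointly strongly epimorphic} if the only subobject of $X$ through which both factor is $X$ itself. In $\Mon$ subobjects are submonoids, so this says that the two images generate $X$.

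\subsection{Stably strong points}
A \defn{point} over a monoid $M$ is a morphism $f\colon A\to M$ together with a section $s\colon M\to A$. Its pullback along $g\colon Y\to M$ is the point $(\pi_Y,\langle 1_Y,sg\rangle)$ over $Y$, defined on
\[
Y\times_M A=\{(y,a)\mid g(y)=f(a)\}.
\]
The point $(f,s)$ is \defn{strong} if $\Ker(f)=f^{-1}(1)$ and $s(M)$ generate $A$. (In~\cite{MRVdL} it is required that $\pi_A\colon Y\times_MA\to A$ and $s$ be jointly strongly epimorphic for every~$g$. This is the same condition, because the image of $\pi_A$ contains $\Ker(f)$, with equality when $Y$ is trivial.) A point is \defn{stably strong} if its pullbacks are all strong, and $M$ is a \defn{protomodular object} if it carries only stably strong points.

\subsection{Unital fibres}\label{fibres}
A pointed finitely complete category is \defn{unital} if the two canonical inclusions into any binary product are jointly strongly epimorphic. The monoid $M$ is a \defn{Mal'tsev object} if the category $\Pt_M(\Mon)$ of points over it is unital. In this category the zero object is $(1_M,1_M)$, and the product of $(f,s)$ and $(g,t)$ is the pullback
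\begin{equation}\label{pullback}
\vcenter{\xymatrix@!0@=5em{
A\times_{M}C \ar@<-.5ex>[d]_{\pi_A} \ar@<-.5ex>[r]_-{\pi_C} & C \ar@<-.5ex>[d]_g \ar@<-.5ex>[l]_-{i_2} \\
A \ar@<-.5ex>[u]_{i_1} \ar@<-.5ex>[r]_f & M \ar@<-.5ex>[l]_s \ar@<-.5ex>[u]_t }}
\qquad\qquad
\begin{aligned}
i_1(a)&=(a,tf(a)),\\
i_2(c)&=(sg(c),c),
\end{aligned}
\end{equation}
with section $i_1s=i_2t$ and canonical inclusions $i_1$, $i_2$. Kernel pairs in $\Pt_M(\Mon)$ are computed in $\Mon$, so the subobjects of a point are the submonoids containing the image of its section. Hence $M$ is a Mal'tsev object exactly when, in every diagram~\eqref{pullback}, the images of $i_1$ and $i_2$ generate $A\times_MC$.

\section{Mal'tsev objects}\label{Maltsev}
In this section we show that a Mal'tsev monoid is a group. Fix a monoid $M$ and an element $m\in M$.

\subsection{Adjoining a letter}\label{letter}
Let $M[x]$ be the monoid of formal expressions
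\[
a_0\,x\,a_1\,x\cdots x\,a_n\qquad (n\geq 0,\quad a_0,\dots,a_n\in M),
\]
where a product is formed by concatenating and multiplying the two coefficients that meet. (This is the coproduct $M+\N$.) Coefficients equal to $1$ are allowed, and by definition two expressions are equal only if they have the same sequence of coefficients. The number $n$ is the \defn{degree}; it is additive on products. We identify $M$ with the expressions of degree $0$, and $x$ with $1\,x\,1$.

Substituting $m$ for $x$ defines a morphism $f\colon M[x]\to M$, split by the inclusion~$s$. Take both points in~\eqref{pullback} to be $(f,s)$. The pullback is then the kernel pair $\Eq(f)$, and we let $J_m\subseteq \Eq(f)$ be the submonoid generated by the images of $i_1$ and $i_2$. Since $x$ and $M$ generate $M[x]$, the monoid $J_m$ is generated by
\[
i_1(x)=(x,m),\qquad i_2(x)=(m,x),\qquad i_1(a)=i_2(a)=(a,a)\quad (a\in M).
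\]

\begin{lemma}\label{key}
If $(x,x)\in J_m$, then $m$ is invertible.
\end{lemma}
\begin{proof}
Write $(x,x)$ as a product of these generators. Both components have degree~$1$, so $(x,m)$ and $(m,x)$ each occur exactly once. Swapping the components if necessary, we may assume that $(x,m)$ comes first. Thus, for some $a$, $b$, $c\in M$,
\[
(x,x)=(a,a)(x,m)(b,b)(m,x)(c,c)=\bigl(a\,x\,(bmc),\;(amb)\,x\,c\bigr).
\]
Comparing coefficients gives $a=bmc=1$ and $amb=c=1$. Hence $bm=1=mb$.
\end{proof}

\begin{theorem}\label{Maltsev implies group}
Every Mal'tsev object $M$ of $\Mon$ is a group.
\end{theorem}
\begin{proof}
For each $m\in M$ we have $(x,x)\in\Eq(f)=J_m$, so Lemma~\ref{key} applies.
\end{proof}

The next two remarks are not needed for the proof.

\begin{remark}
If $m$ is invertible, then $(x,x)=(x,m)(m^{-1},m^{-1})(m,x)$. So the lemma recovers the Mal'tsev operation $um^{-1}v$ of a group, one value of $m$ at a time. In this respect it imitates the classical way of extracting a Mal'tsev term from a free algebra, which is presented through pullbacks of split epimorphisms in~\cite[Section~3]{EJM}.
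\end{remark}

\begin{remark}\label{cancellation}
The advantage of $M[x]$ over $M+M$ is that letters cannot cancel. In the arXiv version of~\cite[Proposition~1.5]{CR}, a word in $M+M+M$ is cut into blocks $u_iv_iw_i$, with one letter from each summand. From the fact that $(\iota_1\;\iota_2\;\iota_2)$ and $(\iota_2\;\iota_2\;\iota_1)$ both send this word to $\iota_1(m)$, it is inferred that $u_iv_i=1=v_iw_i$ in $M$ for each $i$. That step needs a further argument, because cancellations may be nested. For instance, let $M$ be the infinite cyclic group, so that $M+M+M$ is the free group on $p$, $q$, $r$. The reduced word
\[
pq^{-2}r\cdot q\cdot p^{-1}r^{-1}\cdot q\cdot pq^{-1}r
\]
is sent to $p$ by both $(p,q,r)\mapsto(p,q,q)$ and $(p,q,r)\mapsto(q,q,p)$, while its first block satisfies neither equation. No step of this kind occurs in Lemma~\ref{key}.
\end{remark}

\section{Protomodular objects}\label{proto}
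The two remaining implications are known, and we verify them directly. The first is the familiar Schreier decomposition over a group~\cite{SchreierBook}. The second is the argument of~\cite[Proposition~7.2]{MRVdL}, written with elements.

\begin{proposition}\label{group implies proto}
Every group $M$ is a protomodular object of $\Mon$.
\end{proposition}
\begin{proof}
Consider the pullback of a point $(f\colon A\to M,s)$ along $g\colon Y\to M$. Given $(y,a)\in Y\times_MA$, put $k=a\cdot s(g(y)^{-1})$. Then $f(k)=1$, and
\[
(y,a)=(1,k)\,(y,sg(y))
\]
is the product of an element of $\Ker(\pi_Y)$ and an element in the image of the section.
\end{proof}

\begin{proposition}\label{proto implies Maltsev}
Every protomodular object $M$ of $\Mon$ is a Mal'tsev object.
\end{proposition}
\begin{proof}
In~\eqref{pullback}, the point $(\pi_A,i_1)$ is a pullback of $(g,t)$, hence strong. So $A\times_MC$ is generated by $i_1(A)$ and $\Ker(\pi_A)$. An element of this kernel is a pair $(1,c)$ with $g(c)=1$, and thus equals $i_2(c)$.
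\end{proof}

\begin{theorem}[{\cite[Theorem~7.7]{MRVdL}}]\label{main}
For a monoid $M$, these conditions are equivalent:
\begin{tfae}
\item $M$ is a group;
\item $M$ is a Mal'tsev object: the category $\Pt_M(\Mon)$ is unital;
\item $M$ is a protomodular object: each point over $M$ in $\Mon$ is stably strong.
\end{tfae}
\end{theorem}
\begin{proof}
Proposition~\ref{group implies proto} gives (i) $\Rightarrow$ (iii), Proposition~\ref{proto implies Maltsev} gives (iii) $\Rightarrow$ (ii), and Theorem~\ref{Maltsev implies group} gives (ii) $\Rightarrow$ (i).
\end{proof}

Finally, Lemma~\ref{key} also contains Garc\'ia-Mart\'inez's strengthening of the implication (iii) $\Rightarrow$ (i), so that one computation serves for all three characterisations.

\begin{corollary}[\cite{GM}]
If every point over a monoid $M$ is strong, then $M$ is a group.
\end{corollary}
\begin{proof}
Let $m\in M$, and let $(f,s)$ be the point of~\ref{letter}. The elements $w\in M[x]$ with $(w,w)\in J_m$ form a submonoid. It contains $M$, and it contains each $k\in\Ker(f)$, because $(k,k)=(k,1)(1,k)=i_1(k)\,i_2(k)$. Since $(f,s)$ is strong, it contains $x$. By Lemma~\ref{key}, $m$ is invertible.
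\end{proof}

\end{document}
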